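# Rational cuspidal curves on Hirzebruch surfaces have at most five cusps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the maximal number of cusps of a rational cuspidal curve on a Hirzebruch surface is five. This disproves a conjecture of Moe, which predicted four. We also prove that a plane curve homeomorphic to a torus has at most nine singular points, and that only the duals of smooth cubics have nine.

## 1. Main results

We work over $\mathbb C$. Curves are projective, reduced and irreducible.

A curve is *cuspidal* if each of its singular points is a *cusp*, that is, has a single analytic branch. Such a curve is homeomorphic to its normalization, and one asks how many cusps it can have when its genus and the ambient surface are fixed. Tono [Ton05] showed that a cuspidal plane curve of genus $g$ has at most $(21g+17)/2$ cusps, and Orevkov [Ore17] extended the argument to arbitrary singularities. For $g=0$ the bound was lowered to six by Palka [Pal19], and to the optimal value four by Koras and Palka [KP22].

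The question for the Hirzebruch surfaces $\mathbb F_m$ was studied by Moe. She proved that a rational cuspidal curve on $\mathbb F_m$ has at most $14$ cusps [Moe15], constructed curves with four cusps on every $\mathbb F_m$ [Moe14], and conjectured in both papers that four is the maximum. Topological restrictions on the types of the cusps were later found by Borodzik and Moe [BM16]. We show that the conjecture is false and find the sharp bound.

**Theorem 1.1.** *A rational cuspidal curve on a Hirzebruch surface has at most five cusps. Rational cuspidal curves with five cusps exist on $\mathbb P^1\times\mathbb P^1$ and on $\mathbb F_1$.*

In particular, two non-constant rational functions which together separate the points of $\mathbb P^1$ have at most five common critical points, and they can have five. The curve on $\mathbb P^1\times \mathbb P^1$ is given by explicit equations in Example 5.1. The curve on $\mathbb F_1$ comes from a plane sextic found by Oka and Pho [OP02], whose bearing on the conjecture seems to have gone unnoticed. We do not classify the five-cuspidal curves, and for an individual $m\geq 2$ we leave open whether the maximum on $\mathbb F_m$ is four or five.

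The same argument settles the problem for plane curves of genus one, where Tono's bound is $19$.

**Theorem 1.2.** *A cuspidal plane curve of genus one has at most nine cusps. It has nine if and only if it is the dual of a smooth cubic.*

Let $(X,D)$ be the minimal log resolution of the curve. As in [Pal19] and [KP22], we use a minimal model program with boundary coefficient $\frac12$, the number $p_2=h^0(2K_X+D)$, the logarithmic Bogomolov–Miyaoka–Yau (BMY) inequality and the Hurwitz formula. The use of $2K_X+D$ to count cusps goes back to [Ton05], and the study of $2K+E$ for an irreducible curve $E$ is classical, see [KM83].

Two choices allow us to avoid listing types of cusps. First, in the BMY inequality we give coefficient $\frac12$ to the last exceptional curve over each cusp. (In one special case in [KP22] two such curves are removed from the boundary.) Every cusp then contributes at least $\frac78$, which forces $p_2\leq2$. Second, we run the program on a partial resolution, keeping in the boundary at most one exceptional curve over each cusp. This boundary has no rational tips, so all surfaces stay smooth. For $p_2\leq 2$ the program ends with a plane curve of degree at most six or with a ruling of degree at most four on the curve, where the cusps can be counted directly.

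## 2. Preliminaries

### 2.1. Log surfaces and curves

We write $e$ for the topological Euler characteristic and $p_a$ for the arithmetic genus. For a component $R$ of a reduced divisor $D$ we put $\beta_D(R)=R\cdot(D-R)$. For a reduced divisor $T$ we denote by $d(T)$ the determinant of minus its intersection matrix, with $d(0)=1$.

Let $D$ be a simple normal crossing (snc) divisor. An *admissible twig* of $D$ is a chain $T=T_1+\dots+T_k$ of smooth rational components such that $T_i^2\leq-2$, $\beta_D(T_1)=1$ and $\beta_D(T_i)=2$ for $i>1$. Its *inductance* is
$$\operatorname{ind}T=d(T-T_1)/d(T)\geq 1/d(T).$$
Its *bark* is the $\mathbb Q$-divisor $\operatorname{Bk}T$ supported on $T$ with $(K+D-\operatorname{Bk}T)\cdot T_i=0$ for all $i$. The coefficients of $\operatorname{Bk}T$ lie in $(0,1)$, the coefficient of $T_k$ is $1/d(T)$, and $(\operatorname{Bk}T)^2=-\operatorname{ind}T$.

**Lemma 2.1** ([Fuj82, 6.20]; see also [Miy01, Chapter 2, §3]). *Let $D$ be a connected snc divisor on a smooth projective surface such that $D$ and $K+D$ are big. Assume that $\ell\cdot D\geq2$ for every $(-1)$-curve $\ell$. Then the negative part of the Zariski decomposition of $K+D$ is the sum of the barks of the maximal admissible twigs of $D$.*

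We need the following case of Langer's BMY inequality.

**Lemma 2.2** ([Lan03, Theorem 0.1]). *Let $Z$ be a normal projective surface and $\Delta$ a $\mathbb Q$-divisor on it. Assume that near each point $z$ the pair $(Z,\Delta)$ is analytically the quotient of*
$$(\mathbb C^2,\ a_1\{x=0\}+a_2\{y=0\}),\qquad a_1,a_2\in[0,1],$$
*by a cyclic group of order $r$ acting diagonally and freely off the origin. Give $z$ the weight $(1-a_1)(1-a_2)/r$, and let $e_{\rm orb}(Z,\Delta)$ be the Euler characteristic of $Z$ counted with these weights. If a positive multiple of $K_Z+\Delta$ is effective, then*
$$(K_Z+\Delta)^2\leq 3e_{\rm orb}(Z,\Delta).$$

We also recall two classical formulas.

**Lemma 2.3** (Hurwitz, Plücker). *Let $\Gamma$ be a curve of geometric genus $g$.*

(a) *The ramification indices $r(p)$ of a map of degree $n$ from the normalization of $\Gamma$ to $\mathbb P^1$ satisfy $\sum_p (r(p)-1)=2g+2n-2$.*

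(b) *Let $\Gamma\subset\mathbb P^2$ have degree $d\geq2$. For a branch of multiplicity $\mu$ which meets its tangent line with multiplicity $\mu'$, put $w=\mu+\mu'-3\geq 0$. The sum of $w$ over all branches equals $3(d+2g-2)$.*

A singular branch has $w\geq2$, with equality only for an ordinary cusp.

### 2.2. Resolutions of cusps

From now on $S$ is $\mathbb P^2$ or a Hirzebruch surface, $\rho\in\{1,2\}$ is its Picard rank, and $C\subset S$ is a cuspidal curve of genus $g$ with cusps $q_1,\dots,q_c$. We assume that $c\geq5$. Since $C$ is singular, $C^2>0$. We have $e(S\setminus C)=\rho+2g$.

Let $\pi\colon X\to S$ be the minimal log resolution and $D$ the reduced total transform of $C$. Put
$$p_2=h^0(2K_X+D).$$
We denote by $E$ the proper transform of $C$ on $X$ and on the intermediate surfaces. We identify $q_j$ with a point of the normalization of $C$, so it determines a branch of every birational image of $C$.

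The reduced exceptional divisor $Q_j$ over $q_j$ is a rational tree with a unique $(-1)$-curve $U_j$. This is the only component of $Q_j$ meeting $E$, and $\beta_D(U_j)=3$. The following description is standard, see for instance [KP22, §5.1].

The first Puiseux pair of $q_j$ produces two maximal twigs $T_j,T_j'$ of $D$. The numbers $a=d(T_j)$ and $b=d(T_j')$ are coprime, $2\leq a<b$, and
$$\operatorname{ind}T_j+\operatorname{ind}T_j'=\Big(1-\frac{b\bmod a}{a}\Big)+\Big(1-\frac ab\Big).\tag{2.1}$$
There are two cases.

(I) The cusp has one Puiseux pair. Then $Q_j=T_j+U_j+T_j'$. We put
$$\iota_j=\operatorname{ind}T_j+\operatorname{ind}T_j',\qquad x_j=1-\frac1a-\frac1b,\qquad \gamma_j=\frac1{ab}.$$

(II) The cusp has more than one Puiseux pair. Then $U_j$ meets a third maximal twig $T_j''$, and it is joined to the nearest branching component of $Q_j$ by a possibly empty chain $R_j$. We put
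$$\iota_j=\operatorname{ind}T_j+\operatorname{ind}T_j'+\operatorname{ind}T_j'',\qquad x_j=1-\frac1{d(T_j'')},\qquad \gamma_j=\frac1{d(T_j'')\,d(R_j)}.$$

The chain $T_j+U_j+T_j'$ in case (I), and the chain $T_j''+U_j+R_j$ in case (II), contracts to a smooth point, so its determinant is $1$. Hence, after the two chains adjacent to $U_j$ are contracted, the image of $U_j$ has self-intersection $-\gamma_j$.

## 3. An upper bound on $p_2$

Put $\theta_j=\iota_j+\frac12x_j-\frac14\gamma_j$.

**Lemma 3.1.** *For every cusp we have $\theta_j\geq\frac78$.*

*Proof.* We first check that
$$\operatorname{ind}T_j+\operatorname{ind}T_j'\geq\frac12+\frac1a-\frac1{4a-2}>\frac12.\tag{3.1}$$
If $b>2a$, the two summands in (2.1) are at least $\frac1a$ and $\frac12$. If $b<2a$, their sum is $3-\frac ab-\frac ba$. This decreases with $b$, and for $b=2a-1$ it equals the middle term of (3.1).

In case (II) put $h=d(T_j'')$. Then
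$$\theta_j>\frac12+\frac1h+\frac12\Big(1-\frac1h\Big)-\frac1{4h}>1.$$
In case (I) with $a\geq3$, the inequality $b\geq a+1$ gives $\frac12x_j-\frac14\gamma_j\geq\frac12-\frac1a$. Hence $\theta_j\geq1-\frac1{4a-2}\geq\frac9{10}$. In case (I) with $a=2$ we compute $\theta_j=\frac74-\frac{21}{8b}\geq\frac78$. ∎

**Proposition 3.2.** *If $p_2\geq1$ then*
$$p_2+\tfrac78\,c\leq3\rho+5g+2.$$

*Proof.* Starting from $X$, contract successively $(-1)$-curves whose intersection with the image of $D$ is at most $1$, for as long as they exist. Call the result $(X',D')$. The divisor $D$ is big, because it supports $\pi^*C$, so all its images are connected and big. Hence a contracted curve is either a boundary component with branching number $1$ or $2$, or a curve not in the boundary and meeting it at most once. Let $t$ be the number of contractions of the second kind. Each of them lowers the Euler characteristic of the complement by one. Thus $D'$ is an snc tree with
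$$p_a(D')=g,\qquad e(X'\setminus D')=\rho+2g-t.$$
At each step $2K+D$ differs from the pullback of its image by an effective exceptional divisor, so $h^0(2K_{X'}+D')=p_2$.

Since $p_2\geq 1$, the divisor $2(K_{X'}+D')=(2K_{X'}+D')+D'$ is big. By Lemma 2.1 the positive part of $K_{X'}+D'$ rounds up to $K_{X'}+D'$. By the Kawamata–Viehweg theorem $2K_{X'}+D'$ has no higher cohomology, and Riemann–Roch gives
$$(K_{X'}+D')^2=p_2+g-2.\tag{3.2}$$

Let $J$ be the set of $j$ such that $X\to X'$ is an isomorphism near $Q_j$. The only $(-1)$-curve in $Q_j$ is branching in $D$. So the first contracted curve which touches $Q_j$ is either of the second kind or the image of $E$. A curve of the second kind is the first to touch at most one $Q_j$. The image of $E$ can be contracted only after at least $c-2$ of the $Q_j$ have been touched. Therefore $\#J\geq c-t$ or $t\geq c-2$. In both cases
$$\tfrac78\#J+3t\geq\tfrac78c.\tag{3.3}$$

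Let $\alpha\colon X'\to Z$ contract, for every $j\in J$, the twigs $T_j,T_j'$ and, in case (II), also $T_j''$ and $R_j$. Put
$$\bar U_j=\alpha_*U_j,\qquad \Delta=\alpha_*D'-\frac12\sum_{j\in J}\bar U_j.$$
The contracted divisors are chains of rational curves of self-intersection at most $-2$, met transversally at their ends by the rest of $D'$. So $(Z,\Delta)$ has the local form required in Lemma 2.2. Moreover, $2(K_Z+\Delta)$ is the direct image of the effective class $(2K_{X'}+D')+(D'-\sum_{j\in J}U_j)$.

The divisor $K_{X'}+D'$ is trivial on the components of $R_j$. Hence $\alpha^*(K_Z+\alpha_*D')$ equals $K_{X'}+D'$ minus the barks of the contracted twigs. This gives
$$(K_Z+\alpha_*D')^2=(K_{X'}+D')^2+\sum_{j\in J}\iota_j,\qquad (K_Z+\alpha_*D')\cdot\bar U_j=x_j.$$
The curves $\bar U_j$ are disjoint and $\bar U_j^2=-\gamma_j$, so
$$(K_Z+\Delta)^2=(K_{X'}+D')^2+\sum_{j\in J}\Big(\iota_j-x_j-\frac14\gamma_j\Big).$$

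We now compute $e_{\rm orb}(Z,\Delta)$. Points on components of coefficient $1$ have weight $0$. The curve $\bar U_j$ without its three special points contributes $-\frac12$. The image of a twig $T$ meeting $U_j$ contributes $1/(2d(T))$, and the other special points have weight $0$. Hence
$$e_{\rm orb}(Z,\Delta)=\rho+2g-t-\frac12\sum_{j\in J}x_j.$$
Lemma 2.2 and (3.2) yield
$$p_2+\sum_{j\in J}\theta_j+3t\leq3\rho+5g+2.$$
We conclude by Lemma 3.1 and (3.3). ∎

**Corollary 3.3.** *If $\rho=2$, $g=0$ and $c\geq6$, or if $\rho=1$, $g=1$ and $c\geq9$, then $p_2\leq2$.*

*Proof.* If $p_2\neq0$, then Proposition 3.2 gives $p_2\leq\frac{11}4$ in the first case and $p_2\leq\frac{17}8$ in the second. ∎

## 4. Minimal models of partial resolutions

**Definition 4.1.** A *partial resolution* of $C$ is a pair $(V,B)$ with the following properties.

(i) $V$ is a smooth surface and $\pi$ factors as $X\to V\to S$.

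(ii) $B=E+\sum_{j\in I}G_j$, where $I\subseteq\{1,\dots,c\}$ and $G_j\subset V$ is an exceptional curve over $q_j$ with $G_j\cdot E\geq2$.

(iii) $E\subset V$ is singular at $q_j$ for every $j\notin I$.

(iv) $B$ has only simple (ADE) singularities.

Given $(V,B)$, contract successively $(-1)$-curves whose intersection with the image of $B$ is at most $2$, for as long as they exist. We denote the resulting morphism by $\sigma\colon V\to Y$ and put
$$B_Y=\sigma_*B,\qquad E_Y=\sigma_*E,\qquad L=2K_Y+B_Y.$$
We will use repeatedly that contracting a $(-1)$-curve does not lower the multiplicity or the delta invariant of a branch of another curve. Nor does it lower the intersection number of two such branches.

**Lemma 4.2.** *For every partial resolution the following hold.*

(a) *$2K_V+B=\sigma^*L+N$, where $N$ is effective and $\sigma$-exceptional.*

(b) *The pair $(Y,\frac12B_Y)$ is klt and $h^0(L)\leq p_2$.*

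(c) *$E$ is not contracted. If $j\in I$ and $G_j$ is contracted, then the branch of $E_Y$ at $q_j$ has multiplicity at least $G_j\cdot E$. If $E_Y$ is smooth, then $\beta_{B_Y}(E_Y)\geq2c$.*

(d) *$p_a(B_Y)\geq c$.*

(e) *$L\cdot R\geq0$ for every curve $R\subset Y$ with $R^2<0$. The inequality is strict for $(-1)$-curves.*

*Proof.* Consider one contraction $\tau$, of a curve $\ell$ with $\ell\cdot B=\mu\leq2$. Then $2K+B=\tau^*\tau_*(2K+B)+(2-\mu)\ell$, and $p_a(B)$ grows by $\mu(\mu-1)/2\geq 0$. This proves (a). It also proves (d), because by (ii) and (iii) we have on $V$
$$p_a(B)=p_a(E)+\sum_{j\in I}(G_j\cdot E-1)\geq c.$$

(b) Simple singularities have log canonical threshold greater than $\frac12$. So $(V,\frac12B)$ is klt, and by (a) so is $(Y,\frac12B_Y)$. Write the pullback of $2K_V+B$ to $X$ as $2K_X+B'$. The divisor $B'$ is integral, is supported on $D$, and has coefficients smaller than $2$. Hence $B'\leq D$ and $h^0(L)=h^0(2K_V+B)\leq p_2$.

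(c) The curve $G_j$ meets $E$ only at $q_j$. So, as long as $E$ survives, the contraction of the image of $G_j$ produces a branch of multiplicity at least $G_j\cdot E$. Suppose that at some stage the image of $E$ is smooth. Then $I=\{1,\dots,c\}$ and no $G_j$ has been contracted, so this image has branching number at least $2c$. If it is a $(-1)$-curve, then its intersection with the boundary is at least $2c-1>2$, so it is not contracted.

(e) For $(-1)$-curves this holds by the definition of $Y$. Every other negative curve $R$ has $K_Y\cdot R\geq0$, so we may assume that $R$ is a component of $B_Y$. Then
$$L\cdot R=4p_a(R)-4-R^2+\beta_{B_Y}(R).$$
This is positive if $p_a(R)\geq1$. If $p_a(R)=0$, then $R^2\leq-2$, and $\beta_{B_Y}(R)\geq2$ by (ii) and (c). ∎

**Proposition 4.3.** *For every partial resolution one of the following holds.*

(1) *$Y=\mathbb P^2$ and $\deg B_Y\leq6$.*

(2) *$Y$ is a Hirzebruch surface, and it has a ruling with fiber $F$ such that either $B_Y\cdot F\leq3$, or $B_Y\cdot F=4$ and $L\sim kF$ with $k\geq0$.*

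(3) *$L$ is nef and big, and $p_2\geq3$.*

*In particular, if $p_2\leq2$ then $2K_V+B$ is not big.*

*Proof.* Assume first that $Y$ is a Hirzebruch surface with $B_Y\cdot F=4$. Then $L\sim kF$ for some integer $k$. If $k<0$, then $L$ is negative on the sections, so $Y=\mathbb P^1\times\mathbb P^1$ by Lemma 4.2(e). The fibers of the other ruling then have intersection $4+k\leq3$ with $B_Y$. So (2) holds whenever $Y$ is a Hirzebruch surface with $B_Y\cdot F\leq4$.

Assume now that (1) and (2) fail. By the previous paragraph and Lemma 4.2(e), $L$ is positive on every $K_Y$-negative extremal ray.

Suppose that $L$ is not nef. The cone theorem for $(Y,\frac12B_Y)$ gives a curve $R$ which spans an extremal ray and satisfies $L\cdot R<0$. Then $K_Y\cdot R\geq0$, so $B_Y\cdot R<0$ and hence $R^2<0$. This contradicts Lemma 4.2(e). Thus $L$ is nef. It is not numerically trivial, since $Y$ has a $K_Y$-negative extremal ray.

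Put $M=K_Y+B_Y=\frac12(L+B_Y)$. Then $M\cdot L\geq0$, and by Lemma 4.2(d)
$$M^2=\tfrac12M\cdot L+p_a(B_Y)-1\geq\tfrac12M\cdot L+4.$$
By the Hodge index theorem $M\cdot L>0$, so $M^2>4$.

Suppose that $L^2=0$. Then $K_Y\cdot L=-M\cdot L<0$. By the cone theorem, $L$ is the sum of a pseudoeffective class and a nonzero class in a $K_Y$-negative extremal ray. Since $L$ is nef and positive on that ray, $L^2>0$, a contradiction.

Hence $L^2\geq1$ and $(M\cdot L)^2\geq M^2L^2>4$. We have $h^2(L)=h^0(-M)=0$, so Riemann–Roch gives
$$p_2\geq h^0(L)\geq1+\tfrac12M\cdot L>2.$$
This is (3). In cases (1) and (2) the divisor $L$ is not big, so the last statement follows from Lemma 4.2(a). ∎

We now choose a particular partial resolution. We write multiplicity sequences without the terms equal to $1$, so an ordinary cusp has the sequence $(2)$. Call a cusp *long* if its sequence ends with $2,2$, and *heavy* if it is neither ordinary nor long.

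Let $V\to S$ be the blow-up of all points of multiplicity at least $3$ on $C$, including infinitely near ones. Let $I$ index the heavy cusps, and for $j\in I$ let $G_j\subset V$ be the last exceptional curve over $q_j$. Then $G_j\cdot E\geq3$. At a heavy cusp $E\subset V$ is smooth or has an ordinary cusp, so $E+G_j$ has there a singularity of type $A_{2s-1}$ or $E_7$. At all other cusps $E$ has a double point. We obtain a partial resolution, which we call *standard*.

**Lemma 4.4.** *Let $(V,B)$ be the standard partial resolution.*

(a) *In case (1) of Proposition 4.3 we have $c\leq3g+6$. If equality holds, then $\deg E_Y=6$ and all cusps of $C$ are ordinary.*

(b) *In case (2) we have $c\leq2g+6$. If equality holds, then $C$ has no heavy cusps and $E_Y\cdot F=4$. Moreover, the induced map from the normalization of $C$ to $\mathbb P^1$ is then ramified exactly at $q_1,\dots,q_c$, with all indices equal to $2$.*

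*Proof.* If $E_Y$ were a line or a fiber, then Lemma 4.2(c) would give $E_Y\cdot B_Y\geq2c\geq10$. This is false in both cases.

(a) Put $d=\deg E_Y$, so $2\leq d\leq6$. At most $6-d$ of the curves $G_j$ survive on $Y$. Every other cusp gives a singular branch of $E_Y$. By Lemma 2.3(b),
$$c\leq\tfrac32(d+2g-2)+(6-d)=3g+3+\tfrac12d\leq3g+6.$$
In case of equality $d=6$, all $G_j$ are contracted, and the branches of $E_Y$ at $q_1,\dots,q_c$ are ordinary cusps. A heavy cusp would give a branch of multiplicity at least $3$. A long cusp would give a branch with delta invariant at least $2$. So all cusps of $C$ are ordinary.

(b) Put $n=E_Y\cdot F$, so $1\leq n\leq4$. At most $4-n$ of the curves $G_j$ are horizontal. If $G_j$ is vertical, then $r(q_j)\geq G_j\cdot E\geq3$. If $j\notin I$, then $r(q_j)\geq2$, because the branch is singular. By Lemma 2.3(a),
$$c\leq(2g+2n-2)+(4-n)\leq2g+6.$$
In case of equality $n=4$, all $G_j$ are vertical, every $r(q_j)$ equals $2$, and there is no other ramification. In particular $I=\emptyset$. ∎

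## 5. Extremal curves and proofs of the theorems

**Example 5.1** (Five cusps on a quadric). Identify $\mathbb P^3$ with the space of binary cubic forms. Let $\Phi\colon\mathbb P^1\times\mathbb P^1\to\mathbb P^3$ send a pair of linear forms $(l,l')$ to $l^2l'$. In affine coordinates on the source,
$$\Phi(t,u)=[z_0:z_1:z_2:z_3]=[1:2t+u:t^2+2tu:t^2u].$$
The map $\Phi$ is a bijection onto the discriminant quartic $W$, the tangent developable of the twisted cubic. The surface $W$ is singular along the image of the diagonal, and off the diagonal $\Phi$ is an isomorphism onto its image.

Put $y=10z_0+z_1$ and
$$\Psi=2y^2+yz_2+2z_2^2+3(5z_0-2z_1)z_3.$$
The linear forms $y$, $z_2$, $5z_0-2z_1$, $z_3$ are independent, so $S=\{\Psi=0\}$ is a smooth quadric. Substitution gives $\frac12\Psi\circ\Phi=f_2u^2+2f_1u+f_0$, where
$$f_2=1+t+t^2,\qquad f_1=10+7t+5t^2-t^3,\qquad f_0=100+40t+9t^2+t^3+t^4.$$
These polynomials satisfy
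$$f_1^2-f_0f_2=-12\,t^5.$$

The divisor $\Gamma=\Phi^*S$ has bidegree $(4,2)$. Regarded as binary forms of degree $4$, the $f_i$ have no common zero, so $\Gamma$ is a finite double cover of the $t$-line. Its discriminant is a form of degree $8$ with a zero of order $5$ at $t=0$ and a zero of order $3$ at $t=\infty$. Both orders are odd. Hence $\Gamma$ is reduced and irreducible, and its normalization is a double cover of $\mathbb P^1$ with two branch points. The only singularities of $\Gamma$ are an $A_4$ at $(0,-10)$ and an $A_2$ at $(\infty,\infty)$. So $\Gamma$ is homeomorphic to $\mathbb P^1$.

It follows that $C=S\cap W=\Phi(\Gamma)$ is a rational cuspidal curve of bidegree $(4,4)$ on $S$. On the diagonal $u=t$ the equation of $\Gamma$ restricts to $4(3t^3+6t^2+15t+25)$. The derivative of this real cubic has no real root, so its three roots are distinct. Thus $\Gamma$ meets the diagonal in four points, one of them $(\infty,\infty)$. The curve $C$ is singular at their images, because $W$ is. Off the diagonal it has exactly one singular point, $\Phi(0,-10)$. So $C$ has exactly five cusps.

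**Example 5.2** (Five cusps on $\mathbb F_1$). By [OP02, §3, configuration nt83] there is an irreducible plane sextic whose singularities are $A_8+A_4+3A_2+A_1$. Their delta invariants add up to $10$, so the sextic is rational. Blowing up the node gives a rational cuspidal curve with five cusps on $\mathbb F_1$.

**Proof of Theorem 1.1.** Existence is shown in the examples. Suppose that $\rho=2$, $g=0$ and $c\geq6$, and let $(V,B)$ be the standard partial resolution. By Corollary 3.3 we have $p_2\leq2$, so case (1) or (2) of Proposition 4.3 holds. By Lemma 4.4 we have $c=6$, and the corresponding statement on equality applies.

In case (1) all cusps are ordinary, so $V=S$ and $p_a(C)=6$. But then $\sigma\colon S\to\mathbb P^2$ is the blow-up of a single point, at which the sextic $E_Y$ has multiplicity at most $2$. Hence $p_a(C)\geq9$, a contradiction.

So we are in case (2). We have $B=E$ and $E_Y\cdot F=4$, and the ramification points are $q_1,\dots,q_6$, each of index $2$. Moreover $E_Y\sim-2K_Y+kF$ with $k\geq0$, which gives
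$$p_a(E_Y)=9+3k.\tag{5.1}$$
The curve $E\subset V$ has only double points, and each contracted curve has intersection at most $2$ with its image. So $E_Y$ has only double points. In particular $q_1,\dots,q_6$ are six distinct cusps of $E_Y$.

*Claim 1.* $k\geq1$.

Suppose that $k=0$. If all cusps of $C$ were ordinary, then $S=V=Y$ and $p_a(E_Y)=6$, contrary to (5.1). So some $q_j$ is long, and it is not an ordinary cusp of $E_Y$.

Choose a double point $p$ of $E_Y$ as follows. If $E_Y$ has a singular point other than $q_1,\dots,q_6$, take that point. Otherwise the delta invariants of the six cusps add up to $9$, and we take a non-ordinary cusp. Let $Y'\to Y$ be the blow-up of $p$ and $E'$ the proper transform of $E_Y$. Then $E'\sim-2K_{Y'}$. For either choice of $p$, the curve $E'$ has six cusps which are not all ordinary.

Write $Y=\mathbb F_m$. The minimal section has intersection $4-2m$ with $E_Y$. So $m\leq2$, and for $m=2$ the point $p$ is not on this section. Thus either $Y=\mathbb F_1$, or the elementary transformation at $p$ leads to $\mathbb F_1$. Hence there is a birational morphism $Y'\to\mathbb P^2$. It maps $E'$ onto a rational sextic with six singular branches which are not all ordinary cusps. Lemma 2.3(b) gives $13\leq12$. This contradiction proves Claim 1.

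*Claim 2.* All cusps of $C$ have multiplicity $2$.

Suppose that $q_1$ has multiplicity at least $3$, and let $G\subset V$ be the last exceptional curve over it. We have $G\cdot E\geq3$ and $r(q_1)=2$, so $G$ is horizontal.

Blow up the common point of the proper transforms of $G$ and $E$ for as long as their intersection number is at least $4$. These blow-ups are part of $\pi$, and each lowers the intersection number by at most $2$. We reach a surface $V'$ on which the proper transforms satisfy $G'\cdot E'\in\{2,3\}$. The curve $G'$ is smooth and $E'$ has multiplicity at most $2$ at $q_1$. So $E'+G'$ has there a singularity of type $A_3$, $A_5$, $D_{2s+3}$ or $E_7$. Hence $(V',E'+G')$ is a partial resolution.

All centers of $V'\to Y$ have multiplicity at most $2$ on the proper transforms of $E_Y$. Therefore
$$2K_{V'}+E'+G'\sim kF+G'+N'$$
with $N'$ effective, where $F$ now denotes a fiber on $V'$. Since $k\geq1$ and $F\cdot G'>0$, this divisor is big. As $p_2\leq2$, this contradicts Proposition 4.3 and proves Claim 2.

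By Claim 2 we have $V=S$, and so $Y=S$ and $E_Y=C$. We finish with the standard proof of Szpiro's inequality over function fields. On the fibers of the ruling, $C$ is given by a binary quartic form. Let $I_2,I_3$ be its invariants of degree $2$ and $3$, normalized so that its discriminant is $\delta=I_2^3-27I_3^2$. Then $I_2^3$, $I_3^2$ and $\delta$ are sections of one line bundle on $\mathbb P^1$, of some degree $\nu$. A point $p\in C$ contributes to the zeros of $\delta$ twice its delta invariant plus $r(p)-1$. So $\delta$ has at most six distinct zeros, and by (5.1) and Claim 1
$$\nu=2p_a(C)+6=24+6k\geq30.$$

Both invariants of a quartic vanish only if it has a root of multiplicity at least $3$. Since all ramification indices are at most $2$, the sections $I_2$ and $I_3$ have no common zero. Consequently neither of them vanishes at a zero of $\delta$, and $I_2^3/\delta\colon\mathbb P^1\to\mathbb P^1$ has degree $\nu$. The preimage of $\{0,1,\infty\}$ under this map has at most $\frac13\nu+\frac12\nu+6$ points. By the Hurwitz formula it has at least $\nu+2$ points. Hence $\nu\leq24$, a contradiction. ∎

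**Proof of Theorem 1.2.** Let $\rho=1$, $g=1$ and $c\geq9$, and let $(V,B)$ be the standard partial resolution. Corollary 3.3 excludes case (3) of Proposition 4.3, and Lemma 4.4(b) excludes case (2). By Lemma 4.4(a) we have $c=9$ and $\deg E_Y=6$, and all cusps of $C$ are ordinary. Then $\mathbb P^2=V=Y$, so $C$ is a sextic with nine ordinary cusps. Its dual has genus one and degree $6\cdot5-3\cdot9=3$, so it is a smooth cubic.

Conversely, a smooth cubic has nine ordinary flexes and no bitangents. Its dual is therefore a cuspidal curve of genus one with nine cusps. ∎

## References

[BM16] M. Borodzik and T. K. Moe, *Topological obstructions for rational cuspidal curves in Hirzebruch surfaces*, Michigan Math. J. 65 (2016); arXiv:1410.4464.

[Fuj82] T. Fujita, *On the topology of noncomplete algebraic surfaces*, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 29 (1982), 503–566.

[KM83] N. Mohan Kumar and M. P. Murthy, *Curves with negative self-intersection on rational surfaces*, J. Math. Kyoto Univ. 22 (1982/83), 767–777.

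[KP22] M. Koras and K. Palka, *Complex planar curves homeomorphic to a line have at most four singular points*, J. Math. Pures Appl. 158 (2022); arXiv:1905.11376.

[Lan03] A. Langer, *Logarithmic orbifold Euler numbers of surfaces with applications*, Proc. London Math. Soc. 86 (2003), 358–396.

[Miy01] M. Miyanishi, *Open algebraic surfaces*, CRM Monograph Series 12, Amer. Math. Soc., 2001.

[Moe14] T. K. Moe, *Rational cuspidal curves with four cusps on Hirzebruch surfaces*, Le Matematiche 69 (2014), no. 2, 295–318.

[Moe15] T. K. Moe, *On the number of cusps on cuspidal curves on Hirzebruch surfaces*, Math. Nachr. 288 (2015); arXiv:1304.0907.

[OP02] M. Oka and D. T. Pho, *Classification of sextics of torus type*, Tokyo J. Math. 25 (2002); arXiv:math/0201035.

[Ore17] S. Yu. Orevkov, *Remark on Tono's theorem about cuspidal curves*, Math. Nachr. 290 (2017); arXiv:1505.06961.

[Pal19] K. Palka, *Cuspidal curves, minimal models and Zaidenberg's finiteness conjecture*, J. Reine Angew. Math. 747 (2019), 147–174.

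[Ton05] K. Tono, *On the number of the cusps of cuspidal plane curves*, Math. Nachr. 278 (2005), 216–221.
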